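\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{note}[thm]{Notation}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\sA}{\mathbb{A}}
\newcommand{\sB}{\mathbb{B}}
\newcommand{\Sp}{\mathcal{S}}
\newcommand{\ka}{\kappa}
\newcommand{\ep}{\varepsilon}
\newcommand{\al}{\alpha}
\newcommand{\cHom}{\mathcal{H}om}
\newcommand{\cExt}{\mathcal{E}xt}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Pic}{Pic}

\begin{document}

\title[Natural cohomology of instantons on Fano threefolds]
{Natural cohomology of instanton bundles on Fano threefolds and Ulrich ranks of their Veronese embeddings}
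\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hartshorne and Hirschowitz proved that a general rank two instanton bundle on $\PP^3$ has natural cohomology. Instantons have since been defined on other Fano threefolds and in higher rank, and one may ask whether the theorem persists. We answer this for all smooth Fano threefolds of Picard number one and index at least two: for every admissible rank $r\geq2$ and every charge there is an instanton bundle with natural cohomology. As a consequence we determine the ranks of Ulrich bundles on these threefolds for every polarization, extending the result of Faenzi and Pretti for $\PP^3$. The proof reduces the question to a postulation problem for general lines and conics carrying a quotient of a fixed bundle. We solve that problem by degeneration and the Horace method.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

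For a vector bundle $E$ on a polarized projective variety, the Riemann--Roch theorem gives $\chi(E(t))$, but the individual numbers $h^j(E(t))$ are much harder to find. One says that $E$ has \emph{natural cohomology} if, for each $t\in\ZZ$, at most one of them is non-zero. This is the analogue for bundles of good postulation for subschemes, and one would like to know when a general bundle has this property.

The basic result on threefolds is due to Hartshorne and Hirschowitz \cite{HH2}: on $\PP^3$ there are rank two instanton bundles of every charge with natural cohomology. Faenzi \cite{Fae} and Kuznetsov \cite{Kuz} extended the notion of instanton to other Fano threefolds. Faenzi constructed generically smooth components of their moduli spaces, and Comaschi and Faenzi \cite{CF} treated higher rank. As far as we know, natural cohomology has been established on these threefolds only for small charges.

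The question matters for the theory of Ulrich bundles \cite{ES}. A bundle $U$ on a threefold is \emph{Ulrich} for an ample divisor $D$ if $H^*(U(-jD))=0$ for $j=1,2,3$. Costa and Mir\'o-Roig \cite{CMR} observed that the theorem of Hartshorne and Hirschowitz produces rank two Ulrich bundles on Veronese threefolds; see also \cite[\S6]{AC}. Faenzi and Pretti \cite{FP} then found all Ulrich ranks of $(\PP^3,\OO(d))$. This was the first variety of dimension greater than two for which the answer was known for every polarization. For del Pezzo threefolds the minimal polarization is treated in \cite{CFK}.

Let $X$ be a smooth complex Fano threefold with
$$\Pic X=\ZZ H,\qquad -K_X=iH,\quad i\geq2,\qquad e=H^3.$$
Thus $X$ is $\PP^3$ ($i=4$), the quadric $Q$ ($i=3$), or a del Pezzo threefold $V_e$ with $1\leq e\leq5$ ($i=2$); see \cite{IP}. For $r\geq2$ with $ri$ even, put
$$\ka_t=\frac{re\,t(t+2)}{6}+\ka_0,\qquad
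\ka_0=\begin{cases}r& \text{if } i=2,\\ 0&\text{if } i\geq3.\end{cases}$$
An \emph{instanton bundle of rank $r$ and charge $k$} is a $\mu$-semistable vector bundle $E$ of rank $r$ with
$$H^*(E(-1))=0,\qquad \chi(E(t))=(t+1)(\ka_t-k).$$
On $V_e$ these have $c_1=0$ and $c_2\cdot H=k$. On $Q$ in rank two they have $c_1=-H$ and $c_2\cdot H=k+1$. On $\PP^3$ they are the usual instantons twisted by $\OO(-1)$. Our main result is the following.

\begin{thm}\label{main}
Let $X$ be as above, let $r\geq2$ with $ri$ even, and assume $(X,r)\neq(\PP^3,2)$. For every $k\geq0$ there is an instanton bundle $E$ on $X$ of rank $r$ and charge $k$ with natural cohomology and with $\Ext^2(E,E)=0$. It can be chosen Gieseker stable if $k>r$, and on $Q$ already if $k>r/2$.
\end{thm}

The excluded case is the theorem of Hartshorne and Hirschowitz. No generality assumption is made on $X$. In rank two the bundles are $\mu$-stable on $Q$, and on $V_e$ for $k\geq2$, since they have no sections. We deduce that Riemann--Roch is the only obstruction to the existence of Ulrich bundles of rank at least two.

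\begin{cor}\label{ulrich}
Let $X$ be as above, let $d\geq1$, and assume $(X,d)\neq(\PP^3,1)$. Then $X$ carries a rank $r$ Ulrich bundle for $dH$ if and only if
$$r\geq2,\qquad 2\mid ri,\qquad 6\mid re(d^2-1).$$
If $X\neq\PP^3$ and $d\geq2$, the bundle can be chosen Gieseker stable.
\end{cor}

For instance, on a smooth cubic threefold all ranks $r\geq2$ occur when $d$ is odd, and exactly the even ranks occur when $d$ is even. The existence statement is due to \cite{FP} for $\PP^3$, and it was known for $d=1$.

Obtaining instantons as deformations of sheaves singular along rational curves is an idea from \cite{HH2}, also used in \cite{Fae,JMT}. The induction on the degree is Hirschowitz's Horace method \cite{Hir}. To balance the count at each step, we degenerate a quotient on a curve to a quotient of smaller degree together with one condition at a freely chosen point. This point plays the role of the embedded point of the degenerate conics of \cite{HH1}, called sundials in \cite{CCG}.

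\subsubsection*{The structure of the paper}
Section \ref{back} fixes the curves that we use and proves the degeneration lemmas. In Section \ref{out} we reduce Theorem \ref{main} to a postulation statement, Theorem \ref{post}. That statement is proved on $\PP^3$ in Section \ref{sP}, in degree $e\geq2$ in Section \ref{sQ}, and on $V_1$ in Section \ref{sV}. Section \ref{sU} deals with Ulrich bundles. The numerical verifications are in the Appendix.

\section{Background}\label{back}

\subsection{Notations}
Let $G$ be $\OO(-1)$ on $\PP^3$, the spinor bundle $\Sp$ with $c_1=-H$ on $Q$, and $\OO$ on $V_e$. Let $E_0=G\otimes\CC^n$ have rank $r$, so that $n=r/2$ on $Q$ and $n=r$ otherwise. We use the following standard facts; see \cite{Ott} for $\Sp$.
\begin{itemize}
\item $G$ is $\mu$-stable, $G^\vee$ is globally generated, $G^\vee\otimes\omega_X(2)\cong G$, and $H^2(G^\vee\otimes G)=0$.
\item For $t\geq-1$ the bundle $E_0(t)$ has no higher cohomology, and $h^0(E_0(t))=(t+1)\ka_t$.
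\item $\Sp$ restricts to $\OO\oplus\OO(-1)$ on every line, and to $\OO(-1,0)\oplus\OO(0,-1)$ on a smooth hyperplane section.
\end{itemize}
A \emph{line} or \emph{conic} is a smooth rational curve of $H$-degree $1$ or $2$. For $t\geq0$ we put
$$n_t=\lceil\ka_t\rceil,\qquad \ep_t=n_t-\ka_t,\qquad q_t=(t+1)\ep_t.$$
Note that $q_t$ is an integer and $0\leq q_t\leq t$.

\subsection{Preliminary lemmas}
A smooth member $S\in|H|$ on $V_e$ is a del Pezzo surface of degree $e$ with $K_S=-H$. Let $F$ be the fibre class of a conic bundle on $S$, and let $\ell$ be a component of a singular fibre. Every line on $S$ is such a component for some $F$. Denote by $D(m)$ the disjoint union of $\lfloor m/2\rfloor$ smooth fibres, together with $\ell$ if $m$ is odd. It has degree $m$.

\begin{lem}\label{van}
Let $s\geq1$. Then $H^1(S,\OO_S(sH-D(m)))=0$ if $0\leq m\leq M$, where
$$\begin{array}{c|ccccc}e&1&2&3&4&5\\ \hline M&\lfloor s/2\rfloor&s&s+1&2s&2s+2\end{array}$$
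The same holds for $e=1$ and $(s,m)=(1,1)$ or $(3,2)$.
\end{lem}

\begin{proof}
The class $D(m)-D(m-1)$ is that of a line, on which $sH-D(m-1)$ has degree at least $s-1$. So the vanishing for $m$ implies it for $m-1$, and we may take $m=M$. By Kawamata--Viehweg vanishing it suffices to show that $\Delta=(s+1)H-D(M)$ is nef and big.

The list of lines on $S$ \cite[Ch.~8]{Dol} shows that every line $\Lambda$ has $F\cdot\Lambda\leq4,2,2,1,1$ and $\ell\cdot\Lambda\leq3,2,1,1,1$ for $e=1,\dots,5$ respectively. Hence all summands in the following expressions for $\Delta$ are nef.
\begin{itemize}
\item $e=5$: $(s+1)(H-F)$, with $(H-F)^2=1$.
\item $e=4$: $H+s(H-F)$.
\item $e=3$: $\frac{s+1}2(2H-F)$ or $\frac s2(2H-F)+(H-\ell)$, with $(2H-F)^2=4$.
\item $e=2$: $H+\frac s2(2H-F)$ or $\frac{s-1}2(2H-F)+(2H-\ell)$, with $(2H-\ell)^2=3$.
\item $e=1$: $(s+1-4j)H+j(4H-F)$ if $M=2j$, and $(s-4j-2)H+j(4H-F)+(3H-\ell)$ if $M=2j+1$, with $(3H-\ell)^2=2$.
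\end{itemize}
In each case one summand is big.

In the two extra cases $(s+1)H-D(m)$ is $2H-\ell$ or $4H-F$. This is the class of a line or conic $\Gamma$, and $H^1(K_S+\Gamma)\cong H^1(-\Gamma)^\vee=0$.
\end{proof}

\begin{lem}\label{choice}
On $V_e$ one can choose $S$, $F$ and $\ell$ so that $N_{\ell/X}\cong\OO^{\oplus2}$ and $N_{C/X}\cong\OO_{\PP^1}(1)^{\oplus2}$ for all smooth $C\in|F|$. If $e=1$, there is a second conic bundle $F^*$ with the same property and with $F\cdot F^*=1$.
\end{lem}

\begin{proof}
Let $S\in|H|$ be smooth. The normal sequence of $S$ has a class
$$\xi\in H^1(T_S(-H))=H^1(\Omega_S)=\Pic(S)\otimes\CC.$$
For a smooth curve $C\subset S$, the class of
\begin{equation}\label{normal}
0\to N_{C/S}\to N_{C/X}\to\OO_C(H)\to0
\end{equation}
is the image of $\xi$ in $H^1(\Omega_C)\cong\CC$. So \eqref{normal} splits exactly when $\xi\cdot C=0$. It splits for a smooth intersection of $S$ with another member of $|H|$, so $\xi\cdot H=0$. If $C$ is rational of degree $c$, the outer terms are $\OO_{\PP^1}(c-2)$ and $\OO_{\PP^1}(c)$. Hence $N_{C/X}\cong\OO_{\PP^1}(c-1)^{\oplus2}$ exactly when $\xi\cdot C\neq0$.

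We claim that $\xi\neq0$ for general $S$. Let $\Lambda$ be a line on a smooth $S$. By \eqref{normal} it is a smooth point of a two-dimensional component $B$ of the Hilbert scheme of $X$. Suppose the lines of $B$ sweep out only a surface $R$. On a resolution of $R$ they have positive self-intersection, so the Hodge index theorem gives $H^2\cdot R=1$. Then $e=1$ and $R\in|H|$. Now $R\neq S$, so $R|_S$ is an anticanonical divisor of degree one containing $\Lambda$. This gives $\Lambda\sim-K_S$, which is absurd. So $B$ covers $X$, and its general member is free and has trivial normal bundle.

By Lemma \ref{van} with $s=m=1$, the line $\Lambda$ imposes two conditions on $|H|$. Every smooth $S$ contains a finite non-empty set of lines. So some component of the variety of pairs $(\Lambda,S)$ dominates $|H|$, and by a dimension count it dominates such a component $B$. Thus a general $S$ contains a line with trivial normal bundle, and the claim follows.

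Write $S$ as a blow-up of $\PP^2$, with classes $h,E_1,\dots,E_{9-e}$. The conic classes $h-E_j$ and $2h-E_1-E_2-E_3-E_4$ span $\Pic(S)\otimes\CC$, so some conic class $F$ has $\xi\cdot F\neq0$. One of the two components of a singular fibre then serves as $\ell$.

If $e=1$, choose the blow-down so that $F=h-E_1$. The classes $h-E_j$ with $j\geq2$ and $2h-E_1-E_2-E_3-E_4$ meet $F$ once, and together with $H$ they span $\Pic(S)\otimes\CC$. As $\xi\cdot H=0$, one of them serves as $F^*$.
\end{proof}

From now on $S$ is fixed: as in Lemma \ref{choice} on $V_e$, and any smooth hyperplane section on $Q$. We use the following irreducible \emph{families} of curves.
\begin{itemize}
\item On $\PP^3$ and $Q$, the family of all lines.
\item On $V_e$, the deformations in $X$ of $\ell$, of the conics of $|F|$ and (if $e=1$) of the conics of $|F^*|$, with normal bundle as in Lemma \ref{choice}.
\end{itemize}
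All these curves are free and have $H^1(N_{C/X}(-H))=0$. A general member $C$ of degree $c$ is therefore disjoint from any given curve and transversal to $S$. Moreover $C\cap S$ consists of $c$ \emph{general} points of $S$, because the differential $H^0(N_{C/X})\to N_{C/X}|_{C\cap S}$ of the map $C\mapsto C\cap S$ is surjective.

\subsection{Known results on $\PP^3$}
We need two theorems of Hartshorne and Hirschowitz. The second is used only for Corollary \ref{ulrich} with $(X,r)=(\PP^3,2)$.

\begin{thm}[\cite{HH1}]\label{lines}
If $Z\subset\PP^3$ is a general union of lines, then $H^0(\OO_{\PP^3}(t))\to H^0(\OO_Z(t))$ has maximal rank for all $t\geq0$.
\end{thm}

\begin{thm}[\cite{HH2}]\label{HHinst}
For every $k\geq1$ there is a rank two bundle on $\PP^3$ with $c_1=0$, $c_2=k$ and natural cohomology.
\end{thm}

\subsection{A degeneration approach}

\begin{defn}
A \emph{framed curve} is a curve $C$ of degree $c$ from one of our families, together with a homomorphism $\varphi\colon E_0|_C\to A$ to a line bundle on $C$. It is \emph{complete} if $\deg A=c-1$, and \emph{short} if $\deg A=c-2$. Short framings are allowed only on conics when $i=2$, and on lines when $i\geq3$.

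A \emph{type} $Y$ is a finite list of families, each labelled complete or short. Its degree is the sum of the degrees of its members. It is \emph{complete} if all its members are.
\end{defn}

A configuration $(C_j,\varphi_j)$ of type $Y$ defines linear maps
$$\rho_t\colon H^0(E_0(t))\to\bigoplus_jH^0(C_j,A_j(t)),\qquad t\geq0.$$
If $Y$ has $q$ short members, the target has dimension $(t+1)\deg Y-q$. We write $\rho_t(Y)$ for the map of a general configuration.

Configurations of type $Y$, with their curves parametrized by $\PP^1$, form an irreducible variety on which the rank of $\rho_t$ is lower semicontinuous. In a special configuration the curves may meet or coincide, and the $\varphi_j$ need not be surjective.

A \emph{mark} on a short curve is a point $p\in C$ together with a linear form $v$ on the fibre $E_0(p)$. It adds the component $f\mapsto v(f(p))$ to $\rho_t$.

\begin{lem}\label{mark}
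Take a configuration in which some short curves carry one mark each. Let $Z$ be the type obtained by relabelling these curves as complete. Then the rank of $\rho_t(Z)$ is at least the rank of $\rho_t$ for the marked configuration.
\end{lem}

\begin{proof}
Let $\varphi\colon E_0|_C\to A(-p)$ be short, with mark $(p,v)$, and let $z$ be the canonical section of $\OO_C(p)$. Since $E_0^\vee\otimes A$ is globally generated, there is $\psi\colon E_0|_C\to A$ with value $v$ at $p$. Consider the complete framings $z\varphi+\lambda\psi$ for $\lambda\in\CC$.

Write $H^0(A(t))=zH^0(A(t)(-p))\oplus\CC w$ with $w(p)=1$. In these coordinates a section $f$ is sent to
$$\big(\varphi(f)+O(\lambda),\ \lambda\,v(f(p))\big).$$
Divide the last coordinate by $\lambda$ and let $\lambda\to0$, for all marked curves at once. The limit is the map of the marked configuration.
\end{proof}

\begin{lem}[Horace lemma]\label{horace}
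Let $X\neq\PP^3$, let $s\geq1$, and let $Y$ be a type.
\begin{itemize}
\item[(i)] If $Y$ is complete and $\rho_{s-1}(Y)$ is surjective, then $\rho_s(Y)$ is surjective.
\item[(ii)] Assume that $\rho_{s-1}(Y)$ is bijective. Take a configuration of type $Y$ transversal to $S$, and mark some of its short curves at points of $S$. Add framed curves contained in $S$, and mark some of the short ones among them. Let $Z$ be the resulting type, with the marked curves relabelled as complete.

Let $\tau$ be the map on $H^0(E_0(s)|_S)$ whose components are given by the added curves, by all the marks, and by the values of the short framings of $Y$ at their points on $S$. If $\tau$ is surjective for one such choice, then $\rho_s(Z)$ has maximal rank.
\end{itemize}
\end{lem}

\begin{proof}
The equation of $S$ gives the exact sequence
$$0\to H^0(E_0(s-1))\to H^0(E_0(s))\to H^0(E_0(s)|_S)\to0.$$
For each transversal curve it also gives
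$$0\to H^0(A(s-1))\to H^0(A(s))\to A(s)|_{C\cap S}\to0.$$
The conditions from the added curves and from the marks factor through $S$. So the map $\rho_s$ of the marked configuration is an extension of a trace map on $H^0(E_0(s)|_S)$ by $\rho_{s-1}$. The trace map consists of $\tau$ and of one linear form at each point where a complete curve of $Y$ meets $S$.

These points are general on $S$. The linear forms at them are general too, because $H^1(C,E_0^\vee\otimes A(-H))=0$ for a complete curve. Each such condition lowers the dimension of any non-zero space of sections by one. So the trace map has maximal rank for suitable data.

This condition and the hypothesis on $\rho_{s-1}$ are open, so they hold together on a component of the parameter space. The snake lemma and Lemma \ref{mark} give (ii). In (i) the trace map is surjective, since
$$\deg Y\leq\ka_{s-1}\leq(s+1)\ka_s-s\ka_{s-1}=h^0(E_0(s)|_S).\qedhere$$
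\end{proof}

\section{Outline of the proof of Theorem \ref{main}}\label{out}

\subsection{Rephrasing Theorem \ref{main}}
We shall prove the following postulation statement.

\begin{thm}\label{post}
Under the hypotheses of Theorem \ref{main}, for every $k\geq0$ there is a complete type $Y$ of degree $k$ such that $\rho_t(Y)$ has maximal rank for all $t\geq0$.
\end{thm}

\begin{proof}[Proof that Theorem \ref{post} implies Theorem \ref{main}]
Configurations of type $Y$ with disjoint curves and surjective framings form a non-empty irreducible variety. Let $C$ be the union of the curves and $A$ the line bundle on $C$ formed by the $A_j$. We get a flat family of $\mu$-semistable sheaves $E$, defined by
\begin{equation}\label{def}
0\to E\to E_0\to A\to0 .
\end{equation}

\emph{Step 1: the general member.} Since $A(-1)$ has degree $-1$ on each component, $H^*(E(-1))=0$. Also $\chi(E(t))=(t+1)(\ka_t-k)$. For $t\geq0$ we have $H^2(E(t))=H^3(E(t))=0$, while $H^0(E(t))$ and $H^1(E(t))$ are the kernel and cokernel of $\rho_t$. So for each $t\geq-1$, a general $E(t)$ has at most one non-zero cohomology group.

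If $k>n$, a general $E$ is Gieseker stable. Indeed, a proper saturated subsheaf of the same slope has the form $E\cap(G\otimes W)$, with $W\subset\CC^n$ of dimension $w$ and $0<w<n$. Its Hilbert polynomial is $w\chi(G(t))-k_Wt+\text{const}$, where $k_W$ is the total degree of the curves whose framing is non-zero on $G\otimes W$. A complete framing on a curve of degree $c$ consists of at least $c$ general linear forms on $\CC^n$. At most $n-w$ general forms vanish on $W$, so $k_W\geq k-n+w$. Hence $k_W/w>k/n$, as required.

\emph{Step 2: an unobstructed member.} Write $E_0=E_0'\oplus E_0''$, where $E_0'$ is a sum of copies of $G$ of rank two. Choose all framings to factor through $E_0'$. Then $E=E'\oplus E_0''$ with $E'$ of rank two. Put
$$N=N_{C/X},\qquad M=\ker(E_0|_C\to A),\qquad P=\det N\otimes A^{-1}.$$
An endomorphism of $E_0$ preserves $E$ exactly when its restriction to $C$ preserves $M$. This gives
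$$0\to\cHom(E,E)\to E_0^\vee\otimes E_0\to M^\vee\otimes A\to0.$$
The last sheaf is globally generated on rational curves, so it has no $H^1$. Hence $H^2(\cHom(E,E))=0$.

Locally $E$ has projective dimension at most one. So $\cExt^2(E,E)=0$ and
$$\cExt^1(E,E)=\cExt^1(E,\OO)\otimes E=P\otimes E|_C.$$
Restricting \eqref{def} to $C$ gives $0\to N^\vee\otimes A\to E|_C\to M\to0$, and therefore
\begin{equation}\label{ext}
0\to N\to\cExt^1(E,E)\to M\otimes P\to0.
\end{equation}
On a component of degree $c$ we have $\deg P=(i-1)c-1$, and $\ker(E_0'|_C\to A)$ has degree $1-(i-1)c$. Thus $M\otimes P=\OO_C\oplus(E_0''\otimes P)$, and the second summand is globally generated. As $H^1(N)=0$, we get $H^1(\cExt^1(E,E))=0$. The local-to-global spectral sequence gives $\Ext^2(E,E)=0$.

\emph{Step 3: smoothing.} Apply Step 2 to $E'$, for which the last term of \eqref{ext} is $\OO_C$. Its section $1$ lifts to $H^0(\cExt^1(E',E'))$ and then to $\Ext^1(E',E')$. This class is tangent to a deformation $E'_\lambda$ over a smooth curve.

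Near a point of $C$ the sheaf $E'$ is the cokernel of the map $(x,y,0)\colon\OO\to\OO^3$, where $x,y$ define $C$. The deformation is the cokernel of $(x+\lambda a_1,\,y+\lambda a_2,\,\lambda a_3)$, and $a_3$ is a unit by our choice of class. So $E'_\lambda$ is locally free for general $\lambda$. It has rank two and determinant $\omega_X(2)$. Hence $E'_\lambda\oplus E_0''$ is fixed by the involution
$$E\mapsto E^\dagger=E^\vee\otimes\omega_X(2).$$

\emph{Step 4: conclusion.} The stack of coherent sheaves on $X$ with $\Ext^2(E,E)=0$ is smooth. Let $\mathfrak M$ be its connected component through $E'\oplus E_0''$; it is irreducible. It contains the general sheaf \eqref{def} and the bundle $E'_\lambda\oplus E_0''$. So its locally free locus is dense, and this locus is preserved by $\dagger$.

The properties in Step 1 and $\mu$-semistability amount to countably many non-empty open conditions on $\mathfrak M$. A very general $E\in\mathfrak M$ is therefore a bundle such that both $E$ and $E^\dagger$ satisfy them. By Serre duality,
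$$H^j(E(t))\cong H^{3-j}(E^\dagger(-2-t))^\vee.$$
This covers the twists $t\leq-1$, so $E$ has natural cohomology.
\end{proof}

\subsection{Strategy of the proof}
On $\PP^3$, Theorem \ref{post} follows from Lemma \ref{mark} and Theorem \ref{lines}. On the other threefolds we argue by induction on the twist.

When $\ka_s$ is not an integer, no complete type makes $\rho_s$ bijective. We then take $n_s$ as the degree and leave $q_s$ curves short. At the next step these curves are marked at points of $S$. The missing conditions are thus restored in the trace, and the residual map stays bijective.

\begin{note}
An \emph{$s$-basis} is a type $Y$ for which $\rho_s(Y)$ is bijective. We consider two statements.
\begin{itemize}
\item[$\sA(s)$:] for each integer $k$ with $\ka_{s-1}\leq k\leq\ka_s$, there is a complete type of degree $k$ for which $\rho_{s-1}$ is injective and $\rho_s$ is surjective.
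\item[$\sB(s)$:] there is an $s$-basis of degree $n_s$. It necessarily has $q_s$ short members.
\end{itemize}
\end{note}

The statement $\sB(0)$ holds: take the empty type on $Q$, and $r$ lines on $V_e$.

For $X\neq\PP^3$ it suffices to prove $\sA(s)$ for all $s\geq1$. Indeed, injectivity of $\rho_t$ descends to smaller $t$, by multiplication with the equation of $S$. Surjectivity ascends to larger $t$ by Lemma \ref{horace}(i). Finally, if $k\leq\ka_0$, then $k$ general lines make $\rho_0$ surjective.

We shall use one observation repeatedly. If an $(s-1)$-basis is made complete and further curves are added, then $\rho_{s-1}$ remains injective, by Lemma \ref{mark}.

\section{Proof on $\PP^3$}\label{sP}

Here $r\geq3$, and $Y$ consists of $k$ complete lines. The case $t=0$ is trivial. Fix $t\geq1$ and put
$$x=\frac{t(t+2)}6,\qquad \eta=\lceil x\rceil-x,\qquad \nu=h^0(\OO(t-1))=(t+1)x.$$
Then $\ka_t=rx$. By adding or removing lines, we may assume that $k$ is $\lfloor rx\rfloor$ or $\lceil rx\rceil$. Write $k=k_1+\dots+k_r$ with $k_j\in\{\lfloor x\rfloor,\lceil x\rceil\}$.

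Give $k_j$ of the lines the short framing defined by the $j$-th projection of $E_0=\OO(-1)^{\oplus r}$. By Lemma \ref{apP} we have
$$c_j:=\nu-tk_j\geq x-t\eta\geq0.$$
By Theorem \ref{lines}, these lines leave a space of dimension $c_j$ in the $j$-th summand.

A line of the $j$-th group may be marked using the projection to any other summand. In that summand the mark is vanishing at a general point of $\PP^3$. We therefore assign lines to summands other than their own, with at most $c_j$ lines going to the $j$-th. By K\"onig's theorem, the largest number of lines that can be assigned is
$$\min\Big\{k,\ \sum_jc_j,\ \min_{j_0}\sum_{j\neq j_0}(k_j+c_j)\Big\}.$$
Lemma \ref{apP} gives $k_j+c_j\geq2x-(t-1)\eta\geq3x/2$. As $r\geq3$, the third entry is at least $rx$. One of the first two entries is at most $rx$, because $\sum c_j=r\nu-tk$. By Lemma \ref{mark}, the rank of $\rho_t(Y)$ is at least
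$$tk+\min\{k,\ r\nu-tk\}=\min\{(t+1)k,\ r\nu\}.$$
This proves Theorem \ref{post} on $\PP^3$. \qed

\section{Proof on the quadric and on $V_2,\dots,V_5$}\label{sQ}

We first describe the inductive step on any $X\neq\PP^3$. Fix $s\geq1$ and put $q'=q_{s-1}$. Write
$$E_0|_S=L_1\oplus\dots\oplus L_r.$$
On $V_e$ each $L_j$ is trivial. On $Q$ each $L_j$ is $\OO(-1,0)$ or $\OO(0,-1)$, and $L_1\oplus L_2$ comes from the first copy of $\Sp$.

For $m\geq0$ we define a curve $D_j(m)\subset S$ of degree $m$. On $V_e$ it is a general $D(m)$. On $Q$ it consists of $m$ general lines of the ruling on which $L_j$ has degree $-1$. We frame its components by the projection to $L_j$. The line $\ell$ is then complete and all other components are short. The number of short components is
$$\al(m)=m\ \text{ on }Q,\qquad \al(m)=\lfloor m/2\rfloor\ \text{ on }V_e.$$
Put $g(m)=h^0(L_j(s))-(s+1)m$, that is,
$$g(m)=(s+1)(s-m)\ \text{ on }Q,\qquad g(m)=1+(s+1)\Big(\frac{es}2-m\Big)\ \text{ on }V_e.$$

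Call $m$ \emph{admissible} if $m\leq s$ on $Q$, or if Lemma \ref{van} applies on $V_e$. For such $m$ the restriction of $H^0(L_j(s))$ to $D_j(m)$ is surjective. Its kernel has dimension $g(m)+\al(m)$, which we call the \emph{room} in $L_j$.

\begin{defn}
A sequence $m_1\leq\dots\leq m_r$ of admissible integers is \emph{good} if the following points can be assigned to the summands without exceeding the room in any of them:
\begin{itemize}
\item[(a)] for each short component of $D_j(m_j)$, one point in a summand other than $L_j$;
\item[(b)] $q'$ groups of points. On $V_e$ a group has two points in one summand and one point in another. On $Q$ it has one point in $L_1$ and one in $L_2$.
\end{itemize}
\end{defn}

\begin{prop}\label{step}
Assume $\sB(s-1)$, and let $(m_j)$ be good with sum $b$.
\begin{itemize}
\item[(i)] If $n_{s-1}+b\geq\lfloor\ka_s\rfloor$, then $\sA(s)$ holds.
\item[(ii)] If $n_{s-1}+b=n_s$ and $\sum\al(m_j)\geq q_s$, then $\sB(s)$ holds.
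\end{itemize}
\end{prop}

\begin{proof}
We apply Lemma \ref{horace}(ii) to an $(s-1)$-basis $Y$ of degree $n_{s-1}$, adding the curves $D_j(m_j)$. Mark each short component of $D_j(m_j)$ at a general point, using the projection to the summand given by (a). These components move in a pencil, so the marked points are general on $S$.

Next mark each of the $q'$ short curves of $Y$ at a point $p\in S$, as follows.
\begin{itemize}
\item On $V_e$ the curve is a conic meeting $S$ in two general points. Frame it by the projection to the summand that receives two points in (b). Mark it by the projection to the summand that receives one.
\item On $Q$ the curve is a line. Frame it through the first copy of $\Sp$, and choose the mark so that the two linear forms at $p$ span $\Sp(p)^\vee$. The two conditions then say that the components in $L_1$ and $L_2$ vanish at $p$.
\end{itemize}

With these choices $\tau$ is a direct sum of $r$ maps. The $j$-th is restriction to $D_j(m_j)$ and to a set of general points, whose number is at most the room in $L_j$. So $\tau$ is surjective. It stays surjective if we omit marks. It also stays surjective if we lower some $m_j$, since this increases the room and does not increase the number of points.

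For (i), lower the $m_j$ until the total degree is $k$. The resulting type is complete and $\rho_s$ has maximal rank. So $\rho_s$ is surjective, because $k\leq\ka_s$. The map $\rho_{s-1}$ is injective because the type contains the completion of $Y$.

For (ii), omit the marks on $q_s$ of the added curves. The source and target of $\rho_s$ then have the same dimension, so $\rho_s$ is bijective.
\end{proof}

\begin{lem}\label{crit}
Let $m_1\leq\dots\leq m_r$ be admissible, with $g(m_r)\geq0$ and $\delta:=\al(m_r)-\al(m_1)\leq1$. Assume that $q'=0$, or that
\begin{equation}\label{star}
g(m_1)-\delta\geq\lceil3q'/2\rceil\qquad\text{and}\qquad g(m_2)\geq\lfloor3q'/2\rfloor.
\end{equation}
Then the sequence is good.
\end{lem}

\begin{proof}
In (a), send the points of $D_j(m_j)$ to $L_{j+1}$, with indices taken modulo $r$. The remaining room is at least $g(m_j)\geq0$ for $j\geq2$. For $j=1$ it is $g(m_1)-\delta$, which is non-negative because $\delta=1$ forces $m_1<m_r$. Put all groups (b) in $L_1$ and $L_2$. On $V_e$, alternate the summand that receives two points, starting with $L_1$.
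\end{proof}

Now let $X=Q$, or $X=V_e$ with $e\geq2$. By Lemma \ref{ap1}, for every $s\geq1$ there is a sequence with sum $n_s-n_{s-1}$ that satisfies Lemma \ref{crit} and has $\sum\al(m_j)\geq q_s$. By Proposition \ref{step}, $\sB(s-1)$ implies $\sA(s)$ and $\sB(s)$. Since $\sB(0)$ holds, Theorem \ref{post} follows for these threefolds. \qed

\section{Proof on $V_1$}\label{sV}

Here $\ka_0=r$, $\ka_1=3r/2$, $\ka_2=7r/3$ and $\ka_3=7r/2$. We have $h^0(\OO_S(s))=2,4,7$ for $s=1,2,3$. By Lemma \ref{ap2} and Proposition \ref{step}, $\sB(s-1)$ implies $\sA(s)$ and $\sB(s)$ whenever $s\geq4$ and $(s,r)\neq(7,3)$. We treat the other cases directly.

\medskip
\textbf{Case $s=1$.} Start from the $0$-basis of $r$ lines. Add the line $\ell$ in $k-r\leq r/2$ different summands. Lemma \ref{horace}(ii) gives $\sA(1)$.

For the next case we need several $1$-bases. Let $0\leq y\leq r$ with $y\equiv r\pmod2$. Then $y$ short conics and $r-y$ lines form a $0$-basis. Add $\ell$ in $(r-y)/2$ summands. Frame the conics by the projections to $y$ other distinct summands, and use no marks. Then $\tau$ is surjective. We obtain a $1$-basis $Y_y$ of degree $(3r+y)/2$ with $y$ short conics.

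\medskip
\textbf{Case $s=2$.} A summand carrying $\ell$ has room $1$, and any other summand has room $4$.

For $\sA(2)$, start from $Y_y$ with $y\in\{0,1\}$, which has degree $n_1$. Add $\ell$ in $k-n_1<r$ summands. If $y=1$, frame the conic by a summand not carrying $\ell$, and mark it in any other summand. Then $\tau$ is surjective, and $\sA(2)$ follows.

For $\sB(2)$, note that $q:=q_2$ is the remainder of $2r$ modulo $3$, and $n_2=(7r+q)/3$. Take $y\in\{q,q+1\}$ with $y\equiv r\pmod2$; then $y\leq r$. Starting from $Y_y$, add $\ell$ in
$$\beta=n_2-\frac{3r+y}2=\frac{5r+2q-3y}6\geq1$$
summands. Since $r\geq2q$, we have $2(r-\beta)=y+(r-2q)/3\geq y$. So the $y$ conics can be framed by summands not carrying $\ell$, with at most two conics for each. If $y=q+1$, mark one conic in a summand carrying $\ell$. Then $\tau$ is surjective, and we get a $2$-basis of degree $n_2$.

\medskip
\textbf{Case $s=3$.} Put $b=n_3-n_2$, so that $\lfloor7r/6\rfloor\leq b\leq\lceil7r/6\rceil$. We have $q'\leq2$, and $q_3$ is $2$ for odd $r$ and $0$ for even $r$. The values $m=0,1,2$ are admissible, with room $7,3,0$. We give a good sequence to which both parts of Proposition \ref{step} apply.
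\begin{itemize}
\item If $r=2$ or $4$, then $b=r$. The sequence $(1,\dots,1)$ satisfies Lemma \ref{crit}.
\item If $r=3$, then $b=4$ and $q'=0$. The sequence $(0,2,2)$ is good, with both marks in $L_1$.
\item If $r\geq5$, take $\lfloor b/2\rfloor\geq2$ entries equal to $2$, one entry equal to $1$ if $b$ is odd, and $z$ entries equal to $0$. Then $z\geq\lfloor5r/12\rfloor\geq2$, which gives $8z\geq r+6$. There are at most $r-z$ points of kind (a) and at most $6$ of kind (b). They all fit in the $z$ empty summands, whose total room is $7z$.
\end{itemize}

\medskip
\textbf{Case $(s,r)=(7,3)$.} Here $n_6=27$, $q'=0$, $\ka_7=69/2$ and $q_7=4$. The sequence $(2,2,3)$ satisfies Lemma \ref{crit}, so $\sB(6)$ implies $\sA(7)$.

To get $\sB(7)$, add four unmarked short conics to the $6$-basis. Take distinct $C_1,C_2,C_3\in|F|$, framed by the three projections. Take $C_4\in|F^*|$, framed by the sum of the first two projections. The first three curves impose independent conditions by Lemma \ref{van}.

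The class $8H-F-F^*=(4H-F)+(4H-F^*)$ is nef and has square $2$. So $H^0(\OO_S(7H-F))$ surjects onto $H^0(C_4,\OO_{\PP^1}(13))$. The equations of $C_1$ and $C_2$ restrict to independent linear forms on $C_4$. Hence the sections satisfying the first three conditions surject onto $H^0(C_4,\OO_{\PP^1}(14))$. Thus $\tau$ is surjective, and we get a $7$-basis of degree $35$.

\medskip
This completes the proof of Theorem \ref{post}, and hence of Theorem \ref{main}. \qed

\section{On Ulrich bundles}\label{sU}

\subsection{Proof of Corollary \ref{ulrich}}
Let $U$ be a rank $r$ Ulrich bundle for $dH$. Its Hilbert polynomial with respect to $H$ is
$$\chi(U(t))=\frac{re}6(t+d)(t+2d)(t+3d).$$
Setting $t=1-2d$ gives $6\mid re(d^2-1)$. Comparing the coefficient of $t^2$ with Riemann--Roch gives $c_1(U)=r(2d-i/2)H$, so $ri$ is even.

Suppose $r=1$. Then $X\neq Q$, and $\chi(\OO_X(t))$ has three integer roots spaced by $d$. On $\PP^3$ this forces $d=1$. On $V_e$ it is impossible, because
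$$6\chi(\OO_X(t))=(t+1)\big(e(t+1)^2+6-e\big)$$
has only one real root.

Conversely, under the stated conditions $k=\ka_{d-1}=\ka_{-d-1}$ is an integer. Let $E$ be a bundle of charge $k$ given by Theorem \ref{main}. If $(X,r)=(\PP^3,2)$, take instead the twist by $\OO(-1)$ of a bundle given by Theorem \ref{HHinst}. Then $\chi(E(t))=0$ for $t=d-1,\,-1,\,-d-1$. By natural cohomology these three twists are acyclic, so $E(2d-1)$ is Ulrich for $dH$.

If $X\neq\PP^3$ and $d\geq2$, then $k\geq\ka_1>n$, so $E$ can be chosen stable. \qed

\subsection{Final remark}
Theorem \ref{main} produces one component of the moduli space whose very general member has natural cohomology. We make no claim about other components. Fano threefolds of index one are not covered either. Their smooth hyperplane sections are K3 surfaces, which carry no pencil of rational curves, so the specialization of Section \ref{sQ} is not available. We expect the theorem to hold there as well, but we have no proof.

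\section{Appendix: Calculations}

\begin{lem}\label{apP}
Let $t\geq1$, $x=t(t+2)/6$ and $\eta=\lceil x\rceil-x$. Then $t\eta\leq x$ and $2(t-1)\eta\leq x$.
\end{lem}

\begin{proof}
Since $6x=(t+1)^2-1\equiv0,2,3$ or $5\pmod6$, we have $\eta\leq2/3$. For $t=1$ and $t=3$ we have $\eta=1/2$, and both inequalities hold. For the other values of $t$ they follow from $t\geq2$ and $(t-2)(t-4)\geq0$.
\end{proof}

In the next two lemmas we put
$$x=\frac{e(2s+1)}6,\qquad b=n_s-n_{s-1}=rx+\ep_s-\ep_{s-1},\qquad q=q_s,\qquad q'=q_{s-1}.$$
The \emph{balanced} sequence is the non-decreasing sequence with sum $b$ and entries in $\{\lfloor x\rfloor,\lceil x\rceil\}$. It exists because $\lfloor rx\rfloor\leq b\leq\lceil rx\rceil$, and it has $\delta\leq1$. We write $\al=\sum\al(m_j)$.

\begin{lem}\label{ap1}
Let $X=Q$, or $X=V_e$ with $e\geq2$, and let $s\geq1$. The balanced sequence satisfies the hypotheses of Lemma \ref{crit}, and $\al\geq q$.
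\end{lem}

\begin{proof}
\emph{Case $e=2$, including $Q$.} We have $\lceil x\rceil\leq s$, so the entries are admissible and $g(m_r)\geq0$. Also $\ep_t\leq2/3$, and $\ep_t=0$ unless $3\mid t+1$.

If $q'\neq0$, then $3\mid s$, $q'\leq2s/3$ and $b=2rs/3+\lfloor r/3\rfloor$. So $m_1=m_2=2s/3$ and $g(m_1)\geq(s+1)s/3\geq s+1$. This gives \eqref{star}.

If $q\neq0$, then $3\mid s+1$ and $b=2r(s+1)/3-\lfloor r/3\rfloor$. So $m_{r-1}=m_r=2(s+1)/3$, which is even. Hence $\al\geq2(s+1)/3\geq q$.

\smallskip
\emph{Case $e=3$.} The entries are $s$ or $s+1$. They are admissible, and $g(s+1)=s(s-1)/2\geq0$. We have $\ep_t=1/2$ if $r$ and $t$ are odd, and $\ep_t=0$ otherwise.

If $q'\neq0$, then $q'=s/2$ and $b=rs+(r-1)/2$. So $m_1=m_2=s$ and $g(s)\geq s+1$, which gives \eqref{star}. If $q\neq0$, then $m_r=s+1$ is even and $\al(m_r)=q$.

\smallskip
\emph{Case $e=4$.} We have $s+1\leq x\leq2s$. So the entries are admissible, $g(m_r)\geq1$, and $\al\geq2\lfloor(s+1)/2\rfloor\geq s\geq q$.

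If $q'\neq0$, then $3\mid s$ and $q'\leq2s/3$. In this case $g(m_r)\geq g(4s/3+1)\geq s+2$, which gives \eqref{star}.

\smallskip
\emph{Case $e=5$.} We have $s+1\leq x\leq2s+1$. So the entries are admissible, and $\al\geq q$ as in the previous case.
\begin{itemize}
\item For $s=1$ we have $q'=0$ and $g(m_r)\geq g(3)=0$.
\item For $s=2$ we have $q'\leq1$ and $b\leq\lceil25r/6\rceil<5r$. So $g(m_1)=g(4)=4$ and $g(m_r)\geq g(5)=1$.
\item For $s\geq3$ we have $m_r\leq2s$. So $g(m_r)\geq2s+1$, while $q'\leq s-1$.
\end{itemize}
The hypotheses of Lemma \ref{crit} hold in each case.
\end{proof}

\begin{lem}\label{ap2}
Let $X=V_1$, $s\geq4$ and $(s,r)\neq(7,3)$. There is a sequence with sum $b$ that satisfies the hypotheses of Lemma \ref{crit} and has $\al\geq q$.
\end{lem}

\begin{proof}
Write $s=6j+\sigma$ with $0\leq\sigma\leq5$, so that $j\geq1$ if $\sigma\leq3$. Let $[a]_m$ denote the remainder of $a$ modulo $m$. From $\ka_t=r((t+1)^2+5)/6$ we get the following table.
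$$\begin{array}{c|c|c|c}
\sigma&b&q'&q\\ \hline
0&2jr+\lfloor r/6\rfloor&j[r]_6&0\\
1&2jr+\lceil r/2\rceil&0&(3j+1)[r]_2\\
2&2jr+\frac{5r}6+\ep_s-\ep_{s-1}&(3j+1)[r]_2&(2j+1)[2r]_3\\
3&2jr+\frac{7r}6+\ep_s-\ep_{s-1}&(2j+1)[2r]_3&(3j+2)[r]_2\\
4&(2j+1)r+\lfloor r/2\rfloor&(3j+2)[r]_2&0\\
5&(2j+2)r-\lfloor r/6\rfloor&0&(j+1)[r]_6
\end{array}$$
We use the balanced sequence, except in the four cases below.
$$\begin{array}{c|c}
(\sigma,r)&(m_1,\dots,m_r)\\ \hline
(1,3),\ j\geq2&(2j,\,2j,\,2j+2)\\
(2,2)&(2j,\,2j+2)\\
(2,4)&(2j,\,2j,\,2j+2,\,2j+2)\\
(3,3)&(2j,\,2j+2,\,2j+2)
\end{array}$$
In these four cases $q'=0$, $\delta=1$ and $\al=q$. In all cases $m_r\leq s/2$, so the entries are admissible and $g(m_r)\geq1$.

It remains to check \eqref{star} and $\al\geq q$ for the balanced sequences. Note that $\al\geq jr$.
\begin{itemize}
\item $\sigma=0$. Here $m_1=m_2=2j$ and $\delta=0$. We have $g(2j)=6j^2+j+1\geq8j\geq\lceil3q'/2\rceil$.
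\item $\sigma=1$. If $q\neq0$, then $r\geq5$, and $\al\geq5j\geq3j+1$.
\item $\sigma=2$. Here $\delta=0$ and $g(m_r)\geq g(2j+1)=6j^2+3j+1\geq\lceil3q'/2\rceil$. For $r=3$ we have $q=0$. For $r=5$ we have $q=2j+1\leq5j$. For $r\geq6$ we have $q\leq4j+2\leq6j$.
\item $\sigma=3$. The number of entries equal to $2j+2$ is $0$ for $r=2$, and at most $\lceil r/6\rceil\leq r-2$ otherwise. So $m_1=m_2=2j+1$, and $g(2j+1)-1=(3j+2)(2j+1)\geq3q'/2$. If $q\neq0$, then $r\geq5$, and $\al\geq5j\geq3j+2$.
\item $\sigma=4$. If $q'\neq0$, then $r$ is odd and $m_1=m_2=2j+1$. We have $g(2j+1)-1=(6j+5)(j+1)\geq3q'/2$.
\item $\sigma=5$. There are $r-\lfloor r/6\rfloor\geq[r]_6$ entries equal to $2j+2$, so $\al\geq q$.\qedhere
\end{itemize}
\end{proof}

\end{document}
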